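\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb R}
\newcommand{\cn}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\GG}{\Gamma\backslash G}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

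\title[Harmonic morphisms from locally symmetric spaces]
{Harmonic morphisms from compact locally symmetric spaces of non-compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the harmonic morphisms from compact locally symmetric spaces of non-compact type to Riemann surfaces. Every such map is constant along the non-Hermitian factors of the universal cover and holomorphic, for an invariant complex structure, along the Hermitian ones. In particular, every harmonic morphism from a closed real hyperbolic manifold of dimension at least three to a Riemann surface is constant. We also show that no compact locally symmetric space of non-compact type carries a non-constant eigenfamily. The main tool is a holomorphic extension of the map to the complex crown.
\end{abstract}

\maketitle

\section{Introduction}

The regular fibres of a harmonic morphism with values in a surface are minimal submanifolds of codimension two, see \cite{BE}. A solution on a compact manifold therefore fills it with compact minimal subvarieties. The basic examples are the holomorphic maps from K\"ahler manifolds to Riemann surfaces. The equations are non-linear and over-determined, so the first question about a given manifold is whether it carries any other solutions. Our reference for the general theory is \cite{BW}.

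Much of the work on this question concerns Lie groups and symmetric spaces. Gudmundsson and Sakovich \cite{GSa} introduced eigenfamilies to construct solutions on the classical compact groups, and passed to non-compact groups by duality. By the work of Gudmundsson and Svensson \cite{GSv2} and Burstall \cite{Bur}, every symmetric space of non-compact type carries a non-constant, globally defined, complex-valued harmonic morphism. Gudmundsson and Munn \cite{GM} have recently extended local existence to all isotropy irreducible homogeneous spaces. These results leave open which solutions descend to a \emph{compact quotient}.

Low dimensions are accessible by special methods. A closed $3$-manifold with a non-constant harmonic morphism to a surface is a Seifert fibre space \cite{BW1}, so it is not hyperbolic. On an orientable Einstein $4$-manifold such a map is holomorphic for some Hermitian structure, by Wood \cite{Woo} and Ville \cite{Vil}. In higher dimensions one has Bochner formulae, see \cite{Mus}, and the rigidity theorems for harmonic maps of \cite{Siu,Cor,MSY}. Those theorems need a non-positively curved codomain and do not cover real hyperbolic domains. The essential codomain for our problem is the $2$-sphere, since every compact Riemann surface maps holomorphically onto it.

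In Theorem \ref{main} we solve the problem in all dimensions and all ranks: \emph{on a compact locally symmetric space of non-compact type, the only harmonic morphisms to Riemann surfaces are those given by holomorphic maps from the Hermitian factors.} Nothing is assumed about the fibres, the critical set or the homotopy class. In particular, only constant solutions exist on the compact quotients of
$$\rn H^n\ (n\ge 3),\quad \mathbb H H^n,\quad \mathbb O H^2,\quad
\mathbf{SL}_n(\rn)/\mathbf{SO}(n)\ (n\ge 3),$$
$$\mathbf{SU}^*(2n)/\mathbf{Sp}(n),\quad
\mathbf{Sp}(p,q)/\mathbf{Sp}(p)\times\mathbf{Sp}(q)$$
and of all the other irreducible non-Hermitian spaces.

In Theorem \ref{eigen} we show that no compact quotient, Hermitian or not, carries a non-constant eigenfamily. The question of which manifolds carry such functions goes back to Strichartz, see \cite{RS}. The case of negative curvature and equal eigenvalues $\lambda=\mu$ is due to Munn and Riedler \cite{MR}.

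Our method starts from the duality of \cite{GSv1,GSa}. This attaches a local solution on the compact dual to each point of the domain. We apply a maximum principle to all these duals at once. It shows that the map extends holomorphically to the crown of Akhiezer and Gindikin \cite{AG}, with a bound for its growth at the boundary. This is a non-linear counterpart of the extension theorem of Kr\"otz and Schlichtkrull \cite{KS}. Averaging the extension over the compact quotient gives a convex function which solves a Poisson equation on a polytope. The energy of the map is then a boundary flux, which we compute using the growth bound and the mixing theorem of Howe and Moore \cite{HM}.

All manifolds are connected and without boundary. The letter $C$ denotes a constant which may change from line to line. For symmetric spaces we refer to \cite{Hel1,Hel2}.

\section{Harmonic Morphisms}

\begin{definition}
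A map between Riemannian manifolds is a \emph{harmonic morphism} if it pulls back local harmonic functions to harmonic functions.
\end{definition}

By Fuglede \cite{Fug} and Ishihara \cite{Ish} these are the horizontally weakly conformal harmonic maps, and the non-constant ones are open \cite{Fug}. Let $\tau$ be the Laplace--Beltrami operator and put $\kappa(\phi,\psi)=\ip{\nabla\phi}{\nabla\psi}$, where the metric is extended complex bilinearly. A map $\phi$ to a Riemann surface is a harmonic morphism if and only if
$$\tau(\phi)=0\quad\text{and}\quad\kappa(\phi,\phi)=0$$
in the holomorphic charts of the codomain.

\begin{definition}\cite{GSa}
A set of complex-valued functions is an \emph{eigenfamily} if, for some $\lambda,\mu\in\cn$, any two members $\phi,\psi$ satisfy $\tau(\phi)=\lambda\phi$ and $\kappa(\phi,\psi)=\mu\phi\psi$.
\end{definition}

Let $M$ be a compact Riemannian manifold whose universal cover $X$ is a symmetric space of non-compact type. Let $X_H$ be the product of the Hermitian irreducible factors of $X$. Each of these has two invariant complex structures, and a choice on every factor gives an invariant K\"ahler structure on $X_H$. Our main result is the following.

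\begin{theorem}\label{main}
A map $\phi:M\to N$ to a Riemann surface is a harmonic morphism if and only if its lift to $X$ is the composition of the projection $X\to X_H$ with a map $X_H\to N$ which is holomorphic for an invariant complex structure on $X_H$.
\end{theorem}

\begin{corollary}
Let $\phi:M\to N$ be a harmonic morphism to a Riemann surface.
\begin{enumerate}
\item[i.] If $X$ has no Hermitian factor then $\phi$ is constant.
\item[ii.] If $X$ is irreducible and Hermitian then the lift of $\phi$ is holomorphic or anti-holomorphic.
\end{enumerate}
\end{corollary}

\begin{theorem}\label{eigen}
Every function $\phi:M\to\cn$ with $\tau(\phi)=\lambda\phi$ and $\kappa(\phi,\phi)=\mu\phi^2$, for some $\lambda,\mu\in\cn$, is constant.
\end{theorem}

The maps described in Theorem \ref{main} are well known to be harmonic morphisms \cite{Fug}. For the converse let $\phi$ be non-constant. Then it is open, so $N$ is compact, and it is enough to treat the composition of $\phi$ with a non-constant meromorphic function on $N$. We may thus assume that $N$ is the Riemann sphere $S^2$ with the metric $|dz|^2/(1+|z|^2)^2$. The proof is completed in Section \ref{sec-herm}, and Theorem \ref{eigen} is proved in Section \ref{sec-eigen}.

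\section{The Complex Crown}

Write $X=G/K$, where $G$ is a connected real form of a simply connected complex semisimple group $G^\cn$, and let $\fg=\fk+\fp$ be the Cartan decomposition. The metric comes from an invariant form $\ip\cdot\cdot$ on $\fg$ which is positive on $\fp$ and negative on $\fk$. We extend it complex bilinearly, and $e_1,\dots,e_m$ denotes an orthonormal basis of $\fp$. After passing to a finite cover we have $M=\Gamma\backslash X$ for a cocompact lattice $\Gamma$ in $G$. Elements of Lie algebras act on functions as left-invariant vector fields.

Let $\fa\subset\fp$ be maximal abelian, with restricted roots $\Sigma$ and Weyl group $W$. For $\beta\in\Sigma$ let $H_\beta\in\fa$ be the dual vector and let $m_\beta$ be the dimension of $\fp_\beta=\fp\cap(\fg_\beta+\fg_{-\beta})$. The hyperplanes $\ker\beta$ are the \emph{walls}. For $\beta>0$ and $e\in\fp_\beta$ there is an element $\hat e\in\fk$ with
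\begin{equation}\label{brackets}
[H,e]=\beta(H)\hat e,\quad [H,\hat e]=\beta(H)e,\quad [\hat e,e]=|e|^2H_\beta\qquad(H\in\fa).
\end{equation}

The complex manifold $G^\cn/K^\cn$, with base point $o$, contains $X=G\cdot o$ and its simply connected compact dual $X^*=\exp(i\fp)\cdot o$. Put
$$\Omega=\{Y\in\fa\ |\ \beta(Y)<\pi/2\ \text{ for all }\beta\in\Sigma\}.$$

\begin{theorem}\cite{AG}
The map $[g,Y]\mapsto g\exp(iY)\cdot o$ is a diffeomorphism of $G\times_K\Ad(K)\Omega$ onto an open subset $\Xi$ of $G^\cn/K^\cn$, called the crown.
\end{theorem}

We regard a $K$-invariant function of $Y$ both as a $G$-invariant function on $\Xi$ and as a function on an open subset of $X^*$. In the next two sections its gradient and Hessian are taken on $X^*$. Here the tangent space of $X^*$ at $\exp(iY)\cdot o$ is identified with $\fp$ by means of the geodesics $\exp(iY)\exp(ite)\cdot o$.

Let $\phi$ be a $\Gamma$-invariant holomorphic map from a connected $G$-invariant neighbourhood of $X$ in $\Xi$ to $S^2$ or $\cn$. For $g\in\GG$ and $e\in\fp$ we put
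$$\Phi(g,Y)=\phi(g\exp(iY)\cdot o),\qquad
\phi_e(g,Y)=\frac{d}{dt}\Big|_{t=0}\phi(g\exp(iY)\exp(te)\cdot o).$$
Then $\Lambda=(\sum_j|\phi_{e_j}|^2)^{1/2}$ is the norm of the differential of $\phi$ for a $G$-invariant Hermitian metric on $\Xi$. Let $D_H$ be the derivative in the variable $Y$ in the direction $H\in\fa$. For $Y\in\Omega$ and $e\in\fp_\beta$, writing $\beta$ for $\beta(Y)$, we have
\begin{equation}\label{Ad}
\begin{aligned}
\Ad(\exp(-iY))e&=\cos\beta\, e-i\sin\beta\,\hat e,\\
\Ad(\exp(-iY))\hat e&=\cos\beta\,\hat e-i\sin\beta\, e.
\end{aligned}
\end{equation}
It follows that
\begin{equation}\label{der}
H\Phi=\phi_H,\quad D_H\Phi=i\phi_H,\quad e\Phi=\cos\beta\,\phi_e,\quad
\hat e\Phi=-i\sin\beta\,\phi_e.
\end{equation}

Suppose that $\phi|_X$ is a harmonic morphism. By analytic continuation the lift of $\phi$ to $G^\cn$ satisfies, in every holomorphic chart of the codomain,
\begin{equation}\label{complex}
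\sum_je_j^2\phi=0\quad\text{and}\quad\sum_j(e_j\phi)^2=0.
\end{equation}
These equations are invariant under $G^\cn$. In particular each $\Phi(g,\cdot)$ is a local harmonic morphism on $X^*$, which is the duality of \cite{GSv1}. The next result is the maximum principle for this family of duals.

\begin{lemma}\label{max}
Let $\phi$ have values in $S^2$ and satisfy \eqref{complex}. Let $\ell$ be a smooth $K$-invariant function near $Y_0\in\Omega$, and suppose that $\Lambda\exp\ell$ has a positive local maximum on $\Xi$ at $g_0\exp(iY_0)\cdot o$. Then there are orthonormal vectors $x,y\in\fp$, with orthogonal complement $V$, such that at $Y_0$
\begin{equation}\label{ineq}
\trace_V\Hess\ell+|\nabla\ell|^2\le|\theta|^2+C.
\end{equation}
Here $C$ depends only on $X$, and $\theta\in\fp$ is the vector orthogonal to $\fa$ with
$$\ip\theta e=\tan\beta(Y_0)\,\ip{[\hat e,x]}y\qquad(e\in\fp_\beta).$$
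\end{lemma}

The proof is a direct calculation, which we give in Appendix \ref{app}.

\section{The Holomorphic Extension}

In this section we extend a harmonic morphism to the whole crown. As in the linear theory of \cite{KS}, an important point is that the conormals of $G$-invariant hypersurfaces are not isotropic. We combine this with a rescaling argument in the manner of Zalcman \cite{Zal}.

\begin{theorem}\label{ext}
Every $\Gamma$-invariant harmonic morphism $\phi:X\to S^2$ extends to a $\Gamma$-invariant holomorphic map $\phi:\Xi\to S^2$.
\end{theorem}

\begin{proof}
The function $\rho(Y)=-\log\det\cos(\ad Y)$ is a smooth $K$-invariant exhaustion of $\Ad(K)\Omega$, with positive radial derivative for $Y\neq0$. Put $\Xi_c=\{\rho<c\}\subset\Xi$. Since $\phi$ is real analytic and $M$ is compact, $\phi$ extends to some $\Xi_c$. The extension is unique and hence $\Gamma$-invariant. Suppose that the supremum $c_0$ of these $c$ is finite, and put $\delta=c_0-\rho$.

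\smallskip
\emph{Step 1: $\delta\Lambda$ is bounded on $\Xi_{c_0}$.} For $c_0/2<c<c_0$ and $b>0$ let $\ell=\log(c-\rho)+b(c-\rho)$. Then
$$\trace_V\Hess\ell+|\nabla\ell|^2\ge
\Big(\frac{2b}{c-\rho}+b^2\Big)|\nabla\rho|^2-C\Big(\frac1{c-\rho}+b\Big).$$
On $\{c_0/2\le\rho\le c_0\}$ the vector $\theta$ is bounded and $|\nabla\rho|$ is bounded away from zero. So \eqref{ineq} fails there for a large $b$ independent of $c$. The function $\Lambda\exp\ell$ vanishes on $\partial\Xi_c$, and the closure of $\Xi_c$ is compact modulo $\Gamma$. Its maximum is therefore attained in $\{\rho\le c_0/2\}$. Now let $c\to c_0$.

\smallskip
\emph{Step 2: $\delta\Lambda\to0$ uniformly as $\delta\to0$.} Otherwise there are points $z_k=g_k\exp(iY_k)\cdot o$ with $\delta_k=\delta(z_k)\to0$, $Y_k\to Y_*$ in $\Omega$, and $\delta_k\Lambda(z_k)$ bounded away from zero. By \eqref{Ad} the curves $\exp(iY)\exp(te)\cdot o$ with $e\in\fp$ are tangent to the $G$-orbit at $t=0$. Hence
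\begin{equation}\label{taylor}
\delta(\exp(iY)\exp(\zeta)\cdot o)=\delta(Y)-\ip{\nabla\rho(Y)}{\im\zeta}+O(|\zeta|^2)
\qquad(\zeta\in\fp^\cn).
\end{equation}
Put $\nu=\nabla\rho(Y_*)\neq0$. By Step 1 and Arzel\`a--Ascoli, a subsequence of the maps
$$\zeta\mapsto\phi(g_k\exp(iY_k)\exp(\delta_k\zeta)\cdot o)$$
converges on the half-space $\{\ip\nu{\im\zeta}<1\}$ to a non-constant holomorphic map $\psi$ into $S^2$. Its spherical derivative is at most $C/(1-\ip\nu{\im\zeta})$. Where $\psi$ is finite, its Euclidean complex gradient satisfies $\ip{\nabla\psi}{\nabla\psi}=0$, and so $\Hess\psi\cdot\nabla\psi=0$. Consequently $\psi$ and $\nabla\psi$ are constant on the part of the complex line $\zeta+\cn\nabla\psi(\zeta)$ inside the half-space.

If $\ip{\nabla\psi(\zeta)}\nu\neq0$ then $\ip\nu{\im\,\cdot\,}$ is unbounded below on this line. The spherical derivative would then be a non-zero constant with infimum zero. Thus $\ip{\nabla\psi}\nu=0$ everywhere, and $\psi(\zeta-it\nu)=\psi(\zeta)$ for $t>0$. Letting $t\to\infty$ in the derivative bound shows that $\psi$ is constant, a contradiction.

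\smallskip
\emph{Step 3.} There is an $\epsilon>0$ such that, for all small $r$, every harmonic function on the ball of radius $r$ about $o$ in $X$ extends holomorphically to $\{\exp(\zeta)\cdot o\ |\ \zeta\in\fp^\cn,\ |\zeta|<\epsilon r\}$. This is analytic elliptic regularity for the rescaled Laplacians, whose coefficients are uniformly analytic, see the proof of \cite[Theorem 7.5.1]{Hor}.

Fix a boundary point $z_*=g\exp(iY_*)\cdot o$ of $\Xi_{c_0}$. Let $Y=(1-t)Y_*$ with $t>0$ small, so that $\delta(Y)$ is comparable to $t$. Put $r=2t|Y_*|/\epsilon$. By \eqref{taylor}, $\delta$ is comparable to $t$ on the real ball
$$\{g\exp(iY)\exp(\zeta)\cdot o\ |\ \zeta\in\fp,\ |\zeta|<r\}.$$
By Step 2 this ball is mapped into a hemisphere when $t$ is small. In a chart, $\phi$ is then a harmonic function on the ball, by \eqref{complex}. So it extends to the complex ball $|\zeta|<2t|Y_*|$, which contains $z_*$ and meets $\Xi_{c_0}$ in a connected set.

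Thus $\phi$ extends across every point of $\partial\Xi_{c_0}$. This hypersurface is smooth and compact modulo $\Gamma$, so the local extensions glue to an extension to some $\Xi_c$ with $c>c_0$. This contradicts the choice of $c_0$.
\end{proof}

\section{The Growth at the Boundary}

We call a point of $\partial\Omega$ \emph{smooth} if exactly one root $\alpha$ takes the value $\pi/2$ there. Choose the positive roots so that the point is dominant. Then $\alpha$ is the highest root of an irreducible factor of $X$, so
\begin{equation}\label{highest}
\ip\beta\alpha/|\alpha|^2\in\{0,\pm\tfrac12\}\quad\text{for all roots }\beta\neq\pm\alpha.
\end{equation}
When working near such a point we multiply the metric by a constant so that $|\alpha|=1$, and we write
$$h=H_\alpha,\qquad d=\cos\alpha(Y).$$

\begin{lemma}\label{alg}
Let $e\in\fp_\alpha$ be a unit vector and let $x,y\in\fp$ be orthonormal. If $\eta$ is the length of the projection of $h$ onto the span of $x$ and $y$, then
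$$\ip{[\hat e,x]}y^2\le\tfrac14+\tfrac34\eta^2.$$
\end{lemma}

\begin{proof}
By \eqref{highest} we have $\fp=\fp_0\oplus\fp_{1/2}\oplus\fp_\alpha$, where $(\ad h)^2$ equals $0,\frac14,1$ on the three summands. The elements $h,e,\hat e$ span a copy of $\mathfrak{sl}_2(\rn)$. The $\pm\frac12$-eigenspaces of $\ad h$ form a sum of two-dimensional representations of it. So the skew map $\ad\hat e$ preserves $\fp_{1/2}$ and has square $-\frac14$ there.

For $e'\in\fp_\alpha$ we have $[\hat e,e']\in\fa$, since $2\alpha$ is not a root. Then \eqref{brackets} gives $[\hat e,e']=\ip e{e'}h$. As $[\hat e,\fp_0]\subset\fp_\alpha$, skew-symmetry shows that
$$[\hat e,z]=\ip ze h-\ip zh e\qquad(z\in\fp_0\oplus\fp_\alpha).$$
Rotate $x,y$ in their plane so that $\ip xh=\eta$ and $\ip yh=0$. Then
$$|\ip{[\hat e,x]}y|\le\eta\,|y_\alpha|+\tfrac12\sqrt{1-\eta^2}\,|y_{1/2}|,$$
where $y_\alpha$ and $y_{1/2}$ are components of $y$. Now apply the Cauchy--Schwarz inequality.
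\end{proof}

\begin{theorem}\label{growth}
Let $\phi:\Xi\to S^2$ be as in Theorem \ref{ext}. Near each smooth point of $\partial\Omega$ we have $\Lambda(g,Y)\le Cd^{-11/9}$ for all $g\in\GG$.
\end{theorem}

\begin{proof}
Put $p=11/9$, so that $p(p-1)>1/4$. Let $\chi$ be a smooth convex function on $\rn$ which vanishes exactly on $(-\infty,t_0]$, with $0<t_0<\pi/2$ and $\chi(\pi/2)=1$. The set
$$\Omega'=\{Y\in\fa\ |\ \textstyle\sum_{\beta\in\Sigma}\chi(\beta(Y))<1\}$$
lies in $\Omega$, and its closure meets $\partial\Omega$ only in smooth points. For $t_0$ close to $\pi/2$ it agrees with $\Omega$ near the given point. Smooth $W$-invariant functions on $\fa$ extend to smooth $K$-invariant functions on $\fp$, see \cite{Dad}. So $K\exp(i\Omega')\cdot o$ is a domain in $X^*$ with smooth boundary. Let $\delta$ be the distance to this boundary.

For small $\epsilon>0$ let $(g_\epsilon,Y_\epsilon)$, with $Y_\epsilon\in\Omega'$, be a maximum point of $(\delta-\epsilon)^p\Lambda$ on $\{\delta\ge\epsilon\}$. If the $Y_\epsilon$ stay in a compact subset of $\Omega'$ as $\epsilon\to0$, then $\delta^p\Lambda$ is bounded and we are done. Otherwise $Y_\epsilon\to Y_*\in\partial\Omega'$ along a sequence. We apply Lemma \ref{max} with $\ell=p\log(\delta-\epsilon)$, and may assume that the vectors $x,y$ converge. Let $\eta$ be the length of the projection of the unit vector $\nabla\delta(Y_*)$ onto the limiting plane. Multiplying \eqref{ineq} by $(\delta-\epsilon)^2$ we get
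\begin{equation}\label{limit}
p(p-1)+p\eta^2\le\limsup\,(\delta-\epsilon)^2|\theta|^2.
\end{equation}

If $Y_*\in\Omega$ then the right-hand side is zero, which is impossible. So $Y_*$ is a smooth point of $\partial\Omega$. Let $\alpha$ now be its root. Since \eqref{limit} is scale invariant we may take $|\alpha|=1$. The hypersurface $\partial\Omega'$ is tangent to $\{\alpha=\pi/2\}$ at $Y_*$, and gradients of $K$-invariant functions lie in $\fa$ along $\fa$. Hence $\nabla\delta(Y_*)=-h$. Moreover $\delta\le\pi/2-\alpha$, so $\delta\tan\alpha\le1$, while $\tan\beta$ stays bounded for $\beta\neq\pm\alpha$. By Lemma \ref{alg} the right-hand side of \eqref{limit} is at most $\frac14+\frac34\eta^2$. This contradicts the choice of $p$.
\end{proof}

\section{The Mean Energy}

Let $\phi$ be a $\Gamma$-invariant holomorphic map from $\Xi$ to $S^2$ or $\cn$. Let $\omega$ be the area form of the codomain, so that $\omega(a,ia)=|a|^2$. The form $\sigma=\Phi^*\omega$ on $\GG\times\Omega$ is closed, that is
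\begin{equation}\label{closed}
\sum_{\text{cyclic}}\big(Z_1\sigma(Z_2,Z_3)-\sigma([Z_1,Z_2],Z_3)\big)=0
\end{equation}
for all vector fields $Z_1,Z_2,Z_3$. We write $\av$ for the mean value over $\GG$. It annihilates derivatives along $\fg$. For an orthogonal basis $\xi_j$ of $\fg$ with $\epsilon_j=\ip{\xi_j}{\xi_j}=\pm1$ we put
$$E(Y)=\av\sum_j\epsilon_j|\xi_j\Phi|^2,\qquad
J(Y)=\prod_{\beta>0}|\sin2\beta(Y)|^{m_\beta}.$$
From now on $\nabla$, $\Div$ and $\Delta$ are the Euclidean operators on $\fa$. The next lemma is related to the correspondence in \cite{BHH} between convex functions on $\Omega$ and invariant plurisubharmonic functions on $\Xi$.

\begin{lemma}\label{pot}
There is a smooth, convex, $W$-invariant function $F\ge0$ on $\Omega$, with $F(0)=0$, such that
\begin{equation}\label{F}
D_H^2F=\av|\phi_H|^2,\qquad D_{H_\beta}F=\sin\beta\cos\beta\,\av|\phi_e|^2
\end{equation}
for all $H\in\fa$ and all unit vectors $e\in\fp_\beta$. It satisfies
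\begin{equation}\label{poisson}
\Div(J\nabla F)=EJ.
\end{equation}
If $\phi|_X$ is a harmonic morphism then $E$ is constant.
\end{lemma}

\begin{proof}
By \eqref{der} the form $R(H,H')=\av\sigma(H,D_{H'})$ is symmetric and $R(H,H)=\av|\phi_H|^2$. By \eqref{closed} for $D_H,D_{H'},H''$, the derivative $D_HR(H',H'')$ is totally symmetric. So $R$ is the Hessian of a unique function $F$ vanishing to second order at $0$. This is convex and $W$-invariant.

We have $\sigma(e,\hat e)=-\sin\beta\cos\beta\,|\phi_e|^2$. Hence \eqref{closed} for $D_H,e,\hat e$ gives
$$D_H(\sin\beta\cos\beta\,\av|\phi_e|^2)=R(H_\beta,H)=D_HD_{H_\beta}F.$$
This proves \eqref{F}. The centralizer of $\fa$ in $\fk$ annihilates $\Phi$, so off the walls
\begin{equation}\label{radial}
E=\Delta F+\sum_{\beta>0}2m_\beta\cot2\beta\;D_{H_\beta}F=J^{-1}\Div(J\nabla F).
\end{equation}
As $J$ is Lipschitz, \eqref{poisson} also holds weakly across the walls.

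The Casimir tensor $\sum\epsilon_j\xi_j\otimes\xi_j$ is invariant under $\Ad(\exp(iY))$. So \eqref{complex} gives $\sum\epsilon_j\xi_j^2\Phi=\sum\epsilon_j(\xi_j\Phi)^2=0$ in holomorphic charts. Thus the maps $\Phi(\cdot,Y)$ are harmonic on the compact semi-Riemannian manifold $\GG$. They form a smooth family of critical points of the energy, so $E$ is constant.
\end{proof}

\begin{example}
We can already settle the case $X=\rn H^m$. Here $\Omega=(-\pi/2,\pi/2)$ and $J=|\sin2r|^{m-1}$. If $\phi$ is not constant then $E=E(0)>0$, and $F'=EJ^{-1}\int_0^rJ$ grows like $d^{1-m}$. Theorem \ref{growth} gives $F''=O(d^{-22/9})$ and so $F'=O(d^{-13/9})$. Hence $m=2$.
\end{example}

Let $X_1$ be an irreducible factor of $X$, with simple group $G_1\subset G$ and tangent space $\fp_1$. At $Y=0$ the alternating form $\av\omega(\phi_x,\phi_y)$ on $\fp_1$ is $K$-invariant. If $X_1$ is not Hermitian then this form vanishes, and we put $c(X_1)=0$. If $X_1$ is Hermitian then we \emph{choose} its invariant complex structure $I$ so that
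\begin{equation}\label{c}
\av\omega(\phi_x,\phi_{Ix})\big|_{Y=0}=c(X_1)|x|^2\quad\text{with}\quad c(X_1)\ge0.
\end{equation}

Let $\alpha$ be the highest root of $X_1$ for some ordering, let $h=H_\alpha/|\alpha|$, and let $e\in\fp_\alpha$ be a unit vector. In the Hermitian case $\fp_\alpha=\rn Ih$, and we take $e=Ih$. Let $P$ be the orthogonal projection of $L^2(\GG)$ onto the $G_1$-invariant functions. It is a conditional expectation. Since $G_1$ is normal, $P$ commutes with $G$ and so preserves smoothness. It annihilates derivatives along $G_1$.

\begin{lemma}\label{const}
For every $Y\in\Omega$ the function $\cos^2\alpha\cdot P\omega(\phi_h,\phi_e)$ is the constant $c(X_1)$.
\end{lemma}

\begin{proof}
Put $u=P\omega(\phi_h,\phi_e)$. Applying $P$ to \eqref{closed} for $D_H,h,e$ we get
$$D_H(u\cos\alpha)=|\alpha|\sin\alpha\;P\omega(\phi_H,\phi_e).$$
Taking $H=h$ shows that $u\cos^2\alpha$ is constant in the direction $h$. Taking $H\in\ker\alpha$ shows that it is constant along $\ker\alpha$. So it does not depend on $Y$.

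At $Y=0$ we have $\hat e\Phi=0$. There \eqref{closed} for $\xi,h,e$, with $\xi$ in another simple ideal of $\fg$, gives $\xi u=0$. Hence $u$ is $G$-invariant and equals its mean value $c(X_1)$.
\end{proof}

\section{The non-Hermitian Factors}

In this section and the next, $\phi:\Xi\to S^2$ is as in Theorem \ref{ext}. Near a smooth point of $\partial\Omega$ we write $Y=Y'+rh$, with $Y'$ in a small ball $Q\subset\ker\alpha$, so that $d=\cos r$. In rank one $Q$ is a point. We denote derivatives in $Y'$ by $\nabla'$ and $\Delta'$, and we shrink $Q$ when needed.

Theorem \ref{growth} gives $F_{rr}=O(d^{-5/2})$. Integrating twice, and using that $F$ is convex in $Y'$, we obtain
\begin{equation}\label{bounds}
F_r=O(d^{-3/2}),\qquad F+|\nabla'F|=O(d^{-1/2}).
\end{equation}
The segment $\{Y'+rh\ |\ |r|<\pi/2\}$ lies in $\Omega$, and $F$ is even and convex on it. So $F_r$ vanishes at $r=0$ and is non-decreasing in $r$.

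We call a smooth point \emph{generic} if it lies on no wall. Near such a point $J$ is comparable to $d^q$, where $q=m_\alpha$. For a smooth function $\chi\ge0$ with compact support in $Q$, \eqref{poisson} and \eqref{bounds} give
$$\frac{\partial}{\partial r}\int_Q\chi JF_r
=\int_QJ\big(E\chi+\ip{\nabla'\chi}{\nabla'F}\big)=O(d^{q-1/2}).$$
So there is a number $L(\chi)$, the flux through the boundary, with
\begin{equation}\label{flux}
\int_Q\chi JF_r=L(\chi)+O(d^{q+1/2}).
\end{equation}
If $q\ge2$ then $L(\chi)=0$ by \eqref{bounds}. The next result determines the flux when $q=1$.

\begin{proposition}\label{mix}
Consider a generic point of $\partial\Omega$ whose root $\alpha$ belongs to the factor $X_1$ and has multiplicity one. Then $\cot\alpha\cdot D_{H_\alpha}F\to c(X_1)$ in $L^1(Q)$ as $\alpha\to\pi/2$.
\end{proposition}

\begin{proof}
The statement is scale invariant, so let $|\alpha|=1$. Take $e$ and $P$ as in Lemma \ref{const} and put
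$$a_\pm=\cos r\,(\phi_h\pm i\phi_e).$$
For fixed $r$ let $\|\cdot\|$ be the norm of $L^1(\GG\times Q)$.

\smallskip
\emph{Step 1: the product of $a_+$ and $a_-$ is small.} Complete $h,e$ to an orthonormal basis of $\fp$ adapted to the root decomposition. By \eqref{complex}, $\phi_h^2+\phi_e^2$ is minus the sum of the squares of the remaining derivatives. Since the point is generic, \eqref{F} gives
$$\av(|a_+||a_-|)\le d^2(\Delta'F+C|\nabla F|).$$
Multiply by a cut-off function in $Y'$ and integrate, treating $\Delta'F$ by parts. By \eqref{bounds} and \eqref{flux} we get, on a smaller ball $Q$,
\begin{equation}\label{small}
\big\||a_+||a_-|\big\|=O(d).
\end{equation}

\smallskip
\emph{Step 2: higher derivatives.} Consider the vector fields
$$A_\pm=\cos r\,\partial_r\mp e,\qquad B_\pm=\cos r\;h\mp\cot r\;\hat e.$$
By \eqref{der} we have $B_\pm\Phi=a_\pm$ and $A_\pm\Phi=ia_\pm$. With $w=\cos^2r/\sin r$, the relations \eqref{brackets} give
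$$[A_+,A_-]=0,\qquad[B_+,B_-]=w(A_--A_+),$$
$$[A_\mp,B_\pm]=wB_\mp,\qquad[A_\pm,B_\pm]=-(\sin r+1/\sin r)B_\pm.$$
Let $S\subset G$ be the subgroup generated by $h,e,\hat e$. The four fields form a frame on $S\times(1,\pi/2)$. Its structure functions are bounded, together with all their derivatives along the frame. Equip this manifold with the metric making the frame orthonormal and with the almost complex structure $B_\pm\mapsto A_\pm$. For $r$ near $\pi/2$ both are then bounded, with all derivatives, in normal coordinates on balls of a fixed radius. On such a ball $d$ varies by a bounded factor.

The map $(s,r)\mapsto\Phi(gs,Y'+rh)$ is holomorphic for this structure. Its first derivatives are $O(d^{-2/9})$ by Theorem \ref{growth}. So balls whose radius is a small multiple of $d^{2/9}$ are mapped into hemispheres. Interior elliptic estimates on these balls show that the derivatives of $\Phi$ of order $j$ along the frame are $O(d^{-2j/9})$.

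\smallskip
\emph{Step 3: transport.} Put $\nu_1=\sigma(A_-,A_+)$ and $\nu_2=\sigma(A_-,B_+)$. Then $|\nu_j|\le|a_+||a_-|$ and $\sigma(B_+,A_+)=|a_+|^2$. Since $A_+=A_--2e$, equation \eqref{closed} for $A_-,B_+,A_+$ reads
\begin{equation}\label{transport}
A_-(|a_+|^2+\nu_2)=B_+\nu_1+2e\nu_2+O(|a_+||a_-|).
\end{equation}
Let $Z$ be $B_+$ or $e=\frac12(A_--A_+)$. For fixed $r$ its flow preserves the measure of $\GG$, so Taylor's formula gives Landau's inequality $\|Z\nu_j\|^2\le4\|\nu_j\|\,\|Z^2\nu_j\|$. We have $\|\nu_j\|=O(d)$ by \eqref{small} and $Z^2\nu_j=O(d^{-8/9})$ by Step 2. Hence the right-hand side of \eqref{transport} has norm $O(d^{1/18})$.

Define $t>0$ by $\cosh t=1/d$. Then $A_-=\partial_t+e$, and $d^{1/18}$ is integrable in $t$. Replacing $e$ by $-e$ interchanges the signs $\pm$. It follows that the limits
$$b_\pm(g,Y')=\lim_{t\to\infty}|a_\pm|^2(g\exp(\pm te),Y'+rh)$$
exist in $L^1(\GG\times Q)$.

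\smallskip
\emph{Step 4: mixing.} Put $b'_\pm=\min(b_\pm,1)$. Since $\min(|a_+|^2,1)\min(|a_-|^2,1)\le|a_+||a_-|$, the estimate \eqref{small} gives
$$\int_Q\av\big(b'_+(g\exp(-te),Y')\,b'_-(g\exp(te),Y')\big)\to0.$$
By the Howe--Moore theorem \cite{HM}, the matrix coefficients of a unitary representation of $G_1$ without fixed vectors vanish at infinity. So translation by $\exp(2te)$ converges weakly to $P$, and $Pb'_+\cdot Pb'_-=0$ almost everywhere. As $P$ is a conditional expectation, $Pb_\pm$ and $Pb'_\pm$ have the same zero set. Hence $Pb_+\cdot Pb_-=0$.

On the other hand $|a_-|^2-|a_+|^2=4\cos^2r\;\omega(\phi_h,\phi_e)$. So Lemma \ref{const} gives $Pb_--Pb_+=4c(X_1)\ge0$. Therefore $Pb_+=0$ and $Pb_-=4c(X_1)$. Finally \eqref{F} and \eqref{small} give
$$4\cot r\;F_r=\av|a_+-a_-|^2\to\av(b_++b_-)=4c(X_1)$$
in $L^1(Q)$.
\end{proof}

\begin{theorem}\label{nonherm}
The map $\phi$ is constant along every non-Hermitian irreducible factor $X_1$ of $X$.
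\end{theorem}

\begin{proof}
Choose a generic point of $\partial\Omega$ whose root belongs to $X_1$, and a non-zero $\chi$ as in \eqref{flux}. We know that $L(\chi)=0$ if $q\ge2$. If $q=1$ the same follows from Proposition \ref{mix}, since $c(X_1)=0$. So \eqref{flux} gives $\int_Q\chi F_r=O(d^{1/2})$.

This integral is non-decreasing in $r$ and vanishes at $r=0$, so it is zero for all $r\ge0$. Thus $\av|\phi_h|^2=F_{rr}$ vanishes on an open subset of $\Omega$. By analyticity $\phi_h(g,0)=0$ for all $g$. The result follows because $\Ad(K)h$ spans $\fp_1$.
\end{proof}

\section{The Hermitian Factors}\label{sec-herm}

By Theorem \ref{nonherm} the function $F$ depends only on the Hermitian variables. Since $J$ is a product over the factors, \eqref{poisson} holds in these variables alone. In this section $\fp$, $\fa$, $\Omega$, $J$ and $X^*$ therefore refer to $X_H$, which we equip with the complex structure $I$ chosen in \eqref{c}.

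By Moore's theorem \cite{Moo} there is an orthogonal basis $\gamma_1,\dots,\gamma_l$ of $\fa^*$ with the following property. The roots are $\pm\gamma_j$, of multiplicity one, $\frac12(\pm\gamma_j\pm\gamma_k)$ for distinct $\gamma_j,\gamma_k$ in the same factor, and possibly $\pm\frac12\gamma_j$. So $\Omega$ is the box $\{|\gamma_j|<\pi/2\}$, and $W$ contains all changes of sign. Let $c_j$ be the constant \eqref{c} of the factor containing $\gamma_j$, and put
$$F_0=-\sum_j\frac{c_j}{|\gamma_j|^2}\log\cos\gamma_j,\qquad f=F-F_0,\qquad f_j=D_{H_{\gamma_j}}f.$$
We must prove the vanishing of the anti-holomorphic energy
$$E''=\tfrac12\sum_k\av|\phi_{Ie_k}-i\phi_{e_k}|^2\big|_{Y=0}.$$

\begin{lemma}\label{diff}
We have $\Div(J\nabla f)=E''J$ and $f\ge0$. For $0\le\gamma_j<\pi/2$ we have $f_j\ge0$, and $f_j(f_j+2c_j\tan\gamma_j)$ is non-decreasing in $\gamma_j$.
\end{lemma}

\begin{proof}
Apply the operator in \eqref{radial} to $F_0$, noting that $D_{H_{\gamma_j}}F_0=c_j\tan\gamma_j$. The root $\gamma_j$ and the corresponding term of $\Delta$ together contribute $2c_j$. Per unit of multiplicity, the root $\frac12\gamma_j$ contributes $c_j$ and the root $\frac12(\gamma_j\pm\gamma_k)$ contributes $c_j(1\mp\tan\gamma_j\tan\gamma_k)$. The last two roots have equal multiplicities. So the total is the constant $E_0=\sum c(X_1)\dim X_1$, summed over the factors. By \eqref{c} we have $E(0)-E_0=E''$, which is the usual identity of Lichnerowicz \cite{Lic}.

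Put $F_j=D_{H_{\gamma_j}}F$ and let $0<\gamma_j<\pi/2$. By \eqref{F}, Lemma \ref{const} for $\alpha=\gamma_j$ and the Cauchy--Schwarz inequality,
$$\frac{\partial F_j}{\partial\gamma_j}\cdot\frac{F_j}{\sin\gamma_j\cos\gamma_j}
=\av|\phi_h|^2\cdot\av|\phi_e|^2\ge\frac{c_j^2}{\cos^4\gamma_j}.$$
So $F_j^2-c_j^2\tan^2\gamma_j=f_j(f_j+2c_j\tan\gamma_j)$ is non-decreasing. It vanishes at $\gamma_j=0$, and $F_j\ge0$, so $f_j\ge0$. Since $f$ is even in each variable, $f\ge f(0)=0$.
\end{proof}

We call a point of $\partial\Omega$ a \emph{corner} if it is not smooth.

\begin{lemma}\label{neumann}
If $\chi\in C^1(\overline\Omega)$ vanishes near the corners then
\begin{equation}\label{weak}
\int_\Omega J\ip{\nabla f}{\nabla\chi}=-E''\int_\Omega J\chi.
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{mix} we have $Jf_r\to0$ in $L^1(Q)$ at generic boundary points. So \eqref{weak} follows from the divergence theorem if $\chi$ also vanishes near the walls.

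In general, multiply $\chi$ by cut-off functions $\chi_\epsilon$ which vanish near the walls, equal $1$ at distance $\ge\epsilon$ from them, and have $|\nabla\chi_\epsilon|\le C/\epsilon$. The density $J$ vanishes on the walls, so $J|\nabla\chi_\epsilon|$ is bounded, and it is $O(d)$ near smooth boundary points. By \eqref{bounds} the integrands there are $O(d^{-1/2})$, uniformly in $\epsilon$. The claim follows by dominated convergence.
\end{proof}

It remains to show that no flux escapes through the corners.

\begin{proof}[Proof of Theorem \ref{main}]
If $l=0$ then $\phi$ is constant by Theorem \ref{nonherm}. If $l=1$ there are no corners, and \eqref{weak} with $\chi=1$ gives $E''=0$. So let $l\ge2$. Put $t_j=\pi/2-|\gamma_j|$ and let $t(Y)$ be the second smallest of $t_1,\dots,t_l$. This is comparable to the distance from $Y$ to the corners.

The map $Y\mapsto\exp(2iY)\cdot o$ identifies $\overline\Omega/W$ with the orbit space $K\backslash X^*$ and doubles distances. The volume of $X^*$ becomes a constant multiple of $J\,dY$, and the radial part of its Laplacian $\tau$ is $\frac14J^{-1}\Div(J\nabla\,\cdot\,)$. Reflection in a face of $\Omega$ does not change the $K$-orbit. For these facts see \cite[VII.8]{Hel1} and \cite[I.5, II.3]{Hel2}.

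We now regard $f$ as a $K$-invariant function on $X^*$ by means of this map, and let $T\subset X^*$ correspond to the corners. At smooth boundary points $Jf=O(d^{1/2})$, so we may integrate by parts once more in \eqref{weak}. Averaging test functions over $K$, we see that $4\tau(f)=E''$ holds in the sense of distributions on $X^*\setminus T$. Hence $f$ is smooth there.

Apply Harnack's inequality to $f+1$ along a chain of $O(1+|\log t|)$ balls covering the segment from $Y$ to $0$. This gives
\begin{equation}\label{poly}
f\le Ct^{-n}
\end{equation}
for some $n>0$. Interior estimates on $X^*$ then give $|\nabla f|\le Ct^{-n-1}$ and $|\nabla^2f|\le Ct^{-n-2}$, up to the smooth part of $\partial\Omega$.

We claim that \eqref{poly} implies the same bound with $n/2$ in place of $n$. By symmetry we may assume that all $\gamma_j\ge0$. Let one $\gamma_j$ increase to $\pi/2$, with the others fixed. The function $f$ is smooth and even across this face, so $f_j$ vanishes on it. Hence $f_j(f_j+2c_j\tan\gamma_j)$ tends to the value of $2c_j|\partial f_j/\partial\gamma_j|$ on the face. The monotonicity in Lemma \ref{diff} now gives
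$$0\le f_j\le C\big(\min_{k\neq j}t_k\big)^{-1-n/2}.$$
Starting at $Y$, first increase the smallest $t_j$ until it equals $t=t(Y)$. This changes $f$ by at most $Ct^{-n/2}$. Then move along the segment to the origin. This changes $f$ by at most $C\int_0^1(t+s)^{-1-n/2}ds\le Ct^{-n/2}$. The claim follows.

After finitely many steps \eqref{poly} holds with $n=1$, so $|\nabla f|\le Ct^{-2}$. In \eqref{weak} choose $0\le\chi\le1$ equal to $0$ on $\{t\le\epsilon\}$ and to $1$ on $\{t\ge2\epsilon\}$, with $|\nabla\chi|\le C/\epsilon$. The set $\{t\le2\epsilon\}$ has volume $O(\epsilon^2)$, and $J=O(\epsilon^2)$ on it. So the left-hand side of \eqref{weak} is $O(\epsilon)$. Letting $\epsilon\to0$ we get $E''=0$. Thus $\phi$ is holomorphic on $(X_H,I)$.
\end{proof}

\section{Eigenfamilies}\label{sec-eigen}

We show that a member of an eigenfamily extends to a bounded holomorphic function on $\Gamma\backslash\Xi$, and then use Lemma \ref{pot}. For hyperbolic surfaces it is known that bounded holomorphic functions on $\Gamma\backslash\Xi$ are constant, see \cite{Ada}.

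\begin{proof}[Proof of Theorem \ref{eigen}]
Suppose that $\phi$ is not constant, so that $\lambda<0$. By \cite{KS} every eigenfunction of the Laplacian on $X$ extends holomorphically to $\Xi$. The extension of $\phi$ is $\Gamma$-invariant and satisfies $\sum_j\phi_{e_j}^2=\mu\Phi^2$.

Let $u(Y)$ be the maximum of $|\Phi(\cdot,Y)|$ on $\GG$. At a point where a positive maximum is attained, \eqref{der} shows that all the quotients $\phi_{e_j}/\Phi$ are purely imaginary. Hence $\Lambda^2=|\mu||\Phi|^2$ there. So the locally Lipschitz function $u$ satisfies $|\nabla u|\le\sqrt{|\mu|}\,u$ almost everywhere, and is bounded on $\Omega$.

Put $A(Y)=\av|\Phi|^2$. As $\Phi(g\exp(sH),Y+tH)$ is holomorphic in $s+it$, we have $D_H^2A=4\av|\phi_H|^2$. Hence $4F=A-A(0)$ is bounded. Being convex, it has an integrable gradient on $\Omega$.

The invariance of the Casimir tensor gives $\sum\epsilon_j\xi_j^2\Phi=\lambda\Phi$, so $E=-\lambda A$. Test \eqref{poisson} against compactly supported cut-off functions $\chi_\epsilon$ which equal $1$ at distance $\ge\epsilon$ from $\partial\Omega$ and have $|\nabla\chi_\epsilon|\le C/\epsilon$. Since $J$ vanishes on $\partial\Omega$, the products $J|\nabla\chi_\epsilon|$ are uniformly bounded. In the limit we get $\lambda\int_\Omega AJ=0$, a contradiction.
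\end{proof}

\appendix
\section{}\label{app}

Here we carry out the calculation behind the maximum principle.

\begin{proof}[Proof of Lemma \ref{max}]
Rotate $S^2$ so that $\Phi(g_0,Y_0)=0$. For $\gamma$ near the identity of $G^\cn$ put
$$\psi(\gamma)=\phi(g_0\exp(iY_0)\gamma\cdot o),\qquad
v=\sum_j(e_j\psi)e_j,\qquad u=\log\frac{|v|}{1+|\psi|^2},$$
where $|v|$ is the Hermitian norm on $\fp^\cn$. Then $u(\gamma)=\log\Lambda(g,Y)$ whenever $g_0\exp(iY_0)\gamma\in g\exp(iY)K$. For $Z\in\fk^\cn$ we have $Z\psi=0$ and $Zv=-[Z,v]$. So the second derivatives of $\psi$ along $\fp^\cn$ are symmetric, and the third derivatives are symmetric up to terms $O(|v|)$.

All quantities are now evaluated at the identity. Since $v$ is isotropic, $n=v/|v|$ has the form $(x+iy)/\sqrt2$ with $x,y\in\fp$ orthonormal. We treat $n$ and $\bar n$ as fixed elements of $\fp^\cn$, and let $e_a$ run through an orthonormal basis of $V$. Define $s\in\fp^\cn$ by
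$$\ip s\xi=(\xi\bar n\psi)/|v|\qquad(\xi\in\fp^\cn),$$
and put $s_a=\ip s{e_a}$. Differentiating $\sum(e_j\psi)^2=0$ once and twice along $\bar n$ gives
$$\ip sn=0,\qquad\bar n\bar nn\psi=-|v|\ip ss.$$
The first relation implies $\ip ss=\sum_as_a^2$. Harmonicity reads $\sum_ae_a^2\psi=-2\bar nn\psi$. Differentiating this along $\bar n$ we obtain
\begin{equation}\label{third}
\sum_a(e_a^2\bar n\psi)/|v|=2\ip ss+O(1).
\end{equation}

We next determine $s$. The real differential of $u$ satisfies
$$du(\xi)=\re\ip s\xi\quad(\xi\in\fp^\cn),\qquad
du(i\hat e)=\re\ip{-i[\hat e,n]}{\bar n}=-\ip{[\hat e,x]}y.$$
Since $\Lambda(\cdot,Y_0)$ is critical at $g_0$, the form $du$ vanishes on $\Ad(\exp(-iY_0))\fg$. By \eqref{Ad} this gives $\re s=-\theta$. For $e\in\fp$ the function
$$t\mapsto u(\exp(ite))+\ell(\exp(iY_0)\exp(ite)\cdot o)$$
has a local maximum at $t=0$. Its first derivative gives $\im s=\nabla\ell$. Hence
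$$\re\ip ss=|\theta|^2-|\nabla\ell|^2.$$

Finally we take the second derivative for $e=e_a$. The term $\log(1+|\psi|^2)$ does not contribute, because $\psi=e_a\psi=0$. Using $|e_av|\ge|s_a||v|$ we get
\begin{align*}
-\Hess\ell(e_a,e_a)&\ge\frac{|e_av|^2}{|v|^2}-\re\frac{e_a^2\bar n\psi}{|v|}-2(\im s_a)^2\\
&\ge\re(s_a^2)-\re\frac{e_a^2\bar n\psi}{|v|}.
\end{align*}
Summing over $a$ and using \eqref{third}, we conclude that
$$-\trace_V\Hess\ell\ge-\re\ip ss-C=|\nabla\ell|^2-|\theta|^2-C.\qedhere$$
\end{proof}

\end{document}
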